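\documentclass{amsart}
\usepackage{mathtools,amssymb}

\newcommand*\R{\mathbb{R}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\N{\mathbb{N}}
\newcommand*\PP{\mathbb{P}}
\newcommand*\calA{\mathcal{A}}
\newcommand*\calC{\mathcal{C}}
\newcommand*\calP{\mathcal{P}}
\newcommand*\eps{\varepsilon}
\newcommand*\eqdef{\coloneqq}
\def\romanenumi{\def\theenumi{\roman{enumi}}}
\def\Alphenumi{\def\theenumi{\Alph{enumi}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Komornik's conjecture on spectra holds for almost every base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta>1$ and an integer $m\geq1$, let $L_m(\beta)$ be the upper limit of the gaps in the spectrum
\[
 X^m(\beta)=\Bigl\{\sum_{j=0}^n a_j\beta^j : n\in\N,\ a_j\in\{0,1,\dots,m\}\Bigr\}.
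\]
Erd\H os, Jo\'o and Komornik asked when $L_m(\beta)=0$. Komornik conjectured that $L_1(\beta)=0$ for every non-Pisot $\beta$ below the golden mean; the known results stop at $\sqrt2$.

We prove the conjecture for almost every $\beta$. More generally, for each $m$ we show that $L_m(\beta)$ vanishes for almost every $\beta$ below the generalized golden ratio, and for no $\beta$ from that value on. For $\beta\leq3/2$ we prove the conjecture for every transcendental and every rational base. We also show that in any such base below the golden mean, every interior point has a universal expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$ and let $m\geq1$ be an integer. The \emph{spectrum}
\[
 X^m(\beta)\eqdef\Bigl\{\sum_{j=0}^n a_j\beta^j : n\in\N,\ a_j\in\{0,1,\dots,m\}\Bigr\}
\]
is a discrete set, say $0=x_0<x_1<x_2<\dotsb$. Erd\H os, Jo\'o and Komornik \cite{EJK90,EJK98,EK98} asked for which pairs $(\beta,m)$ the numbers
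\[
 \ell_m(\beta)\eqdef\liminf_{k\to\infty}(x_{k+1}-x_k)
 \quad\text{and}\quad
 L_m(\beta)\eqdef\limsup_{k\to\infty}(x_{k+1}-x_k)
\]
vanish. Both are positive when $\beta$ is a Pisot number. For the work on their values in that case, and for their analogues in complex Pisot bases, we refer to Hejda and Pelantov\'a \cite{HP16}.

The question about $\ell_m$ is settled. Building on results of Bugeaud \cite{Bug96}, Erd\H os and Komornik \cite{EK98}, and Akiyama and Komornik \cite{AK13}, Feng \cite{Fen16} proved that $\ell_m(\beta)=0$ exactly when $\beta<m+1$ and $\beta$ is not a Pisot number.

Much less is known about $L_m$. Erd\H os and Komornik \cite{EK98} showed that $L_m(\beta)>0$ for $\beta\geq(m+\sqrt{m^2+4})/2$. For $m=1$ this bound is the golden mean $\tau=(1+\sqrt5)/2$. Komornik conjectured that $L_1(\beta)=0$ for all non-Pisot $\beta<\tau$; see \cite[\S1]{Fen16} and the problems at the end of \cite{AK13}. The equality $L_1(\beta)=0$ was proved for $\beta=\sqrt2$ in \cite{EJK98}, for $\beta\leq2^{1/3}$ in \cite{EK98,AK13}, and for all $\beta<\sqrt2$ whose square is not a Pisot number in \cite{Fen16}. To our knowledge, no base above $\sqrt2$ has been treated. The reason is that these proofs write the spectrum as a sum of two sets with bounded gaps, such as $X^1(\beta^2)+\beta X^1(\beta^2)$, and this requires $\beta^2\leq2$.

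We determine the threshold for every $m$. It is Baker's \emph{generalized golden ratio} \cite{Bak14},
\[
 G(2k)\eqdef k+1,\qquad G(2k+1)\eqdef\frac{k+1+\sqrt{k^2+6k+5}}{2}.
\]

\begin{theorem}\label{thm:main}
Let $m\geq1$.
\begin{enumerate}\romanenumi
\item If $\beta\geq G(m)$, then $L_m(\beta)>0$.
\item For Lebesgue almost every $\beta\in(1,G(m))$ we have $L_m(\beta)=0$.
\end{enumerate}
In particular, Komornik's conjecture holds for almost every $\beta\in(1,\tau)$.
\end{theorem}

The first statement follows quickly from Baker's construction of points with a unique expansion. It shows that the bound of Erd\H os and Komornik is not the threshold when $m\geq2$. The substance of the theorem is the second statement for odd $m$, above all for $m=1$.

In a part of the new range we can treat individual bases. Call $\beta$ \emph{$m$-free} if it is not a root of a non-zero polynomial with coefficients in $\{-m,\dots,m\}$. Transcendental numbers are $m$-free for all $m$, and rational numbers in $(1,2)$ are $2$-free.

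\begin{theorem}\label{thm:32}
If $\beta\in(1,3/2]$ is $2$-free, then $L_1(\beta)=0$. In particular, $L_1(3/2)=0$.
\end{theorem}

The interest in $L_m$ came from expansions $x=\sum_{i\geq1}a_i\beta^{-i}$ with $a_i\in\{0,\dots,m\}$. An expansion is \emph{universal} if it contains every finite word. If $L_1(\beta)=0$, then every $x\in(0,1/(\beta-1))$ has a universal expansion \cite{EK98}. Sidorov \cite{Sid03} proved that in each base $\beta<2$ almost every $x$ has one, and he suggested that every $x$ should have one when $\beta<\tau$ is not a Pisot number. We confirm this outside a set of algebraic numbers.

\begin{theorem}\label{thm:univ}
If $\beta\in(1,G(m))$ is $m$-free, then every $x\in(0,m/(\beta-1))$ has a universal expansion.
\end{theorem}

Let us describe the method. To approximate a large number $y$ by points of the spectrum, one wants to modify the digits of an expansion of $y$ by polynomials that are very small at $\beta$. The difficulty is that such a polynomial has to fit the digits of $y$ at a position dictated by its size. For $m\geq2$, and for $\beta\leq3/2$, we find small polynomials whose coefficients are so light that they can be made to fit near any prescribed position. For $m=1$ and $3/2<\beta<\tau$ we argue by contradiction. One long gap of the spectrum produces many gaps at a lower level, and many pairs of these differ by the value of a sparse polynomial. An average over $\beta$ shows that there is no room for so many pairs.

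Section~\ref{sect:prelim} fixes the notation, and Section~\ref{sect:above} proves the first statement of Theorem~\ref{thm:main}. Theorem~\ref{thm:univ} is proved in Section~\ref{sect:dense}. Section~\ref{sect:light} contains the proofs of Theorem~\ref{thm:32} and of Theorem~\ref{thm:main} for $m\geq2$. Up to that point the arguments are elementary. The remaining range is treated in Sections~\ref{sect:pairs} and~\ref{sect:final}, with the help of transversality and of Shmerkin's theorem on $L^q$ dimensions \cite{Shm19}. Section~\ref{sect:concl} lists what is left open.

\section{Preliminaries}\label{sect:prelim}

\subsection{Words and expansions}

Put $D\eqdef\{0,\dots,m\}$, $W\eqdef m/(\beta-1)$ and $I\eqdef[0,W]$. We write $|A|$ for the Lebesgue measure of $A\subseteq\R$, and logarithms are natural. A word $w=w_1\dotsm w_n$ with integer letters is identified with the polynomial $w(z)=\sum_i w_iz^{n-i}$. It acts on $\R$ by
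\[
 T_wx\eqdef\beta^nx-w(\beta),
 \qquad\text{so that}\qquad T_{uv}=T_v\circ T_u .
\]
A point outside $I$ stays outside $I$ under all $T_a$ with $a\in D$, and the same is true for $(0,W)$. An infinite word over $D$ is an expansion of $x$ if and only if $T_wx\in I$ for all its prefixes $w$.

Assume that $\beta<m+1$, i.e., $W>1$. If $V$ is a closed interval centered at $W/2$ with $1\leq|V|\leq W$, then $\beta V\subseteq V+D$. So a point of $V$ can be kept in $V$ for as long as we wish. The smallest such interval is
\[
 K_0\eqdef\bigl[\tfrac{W-1}{2},\tfrac{W+1}{2}\bigr].
\]
A positive point to the left of $K_0$ enters $K_0+D$ after some multiplications by $\beta$, and the situation to the right is symmetric. Hence for every compact $V\subset(0,W)$ there is $s$ such that
\begin{equation}\label{eq:return}
 \text{for all $x\in V$ and $n\geq s$, some $w\in D^n$ satisfies $T_wx\in K_0$.}
\end{equation}

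\begin{lemma}\label{lem:branch}
Let $\beta<G(m)$, let $V\subset(0,W)$ be compact and let $\Lambda>0$. If $k$ is large enough, then for every $x\in V$ at least $\Lambda$ words $w\in D^k$ satisfy $T_wx\in K_0$.
\end{lemma}

\begin{proof}
Every $x\in(0,W)$ has uncountably many expansions, by \cite{EJK90} for $m=1$ and by \cite[Theorem~1.1]{Bak14} in general. Only countably many of them end with $0^\omega$ or $m^\omega$. So at least $\Lambda$ words of a common length send $x$, and a compact neighborhood of $x$, into $(0,W)$. Cover $V$ by finitely many such neighborhoods and apply \eqref{eq:return}.
\end{proof}

\subsection{Gaps}

For $\eta>0$ put
\[
 B_n(\eta)\eqdef\{x\in\R : |T_wx|\geq\eta\text{ for all }w\in D^n\}.
\]
Directly from the definition,
\begin{equation}\label{eq:heredity}
 T_uB_{k+n}(\eta)\subseteq B_n(\eta)\quad\text{for all }u\in D^k .
\end{equation}

\begin{lemma}\label{lem:reduce}
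Let $\beta<m+1$. If for every $\eta>0$ there is $n$ with $B_n(\eta)\cap K_0=\emptyset$, then $L_m(\beta)=0$.
\end{lemma}

\begin{proof}
Suppose that $L_m(\beta)>2\eta$, and fix $n$. There are arbitrarily large $y$ at distance at least $\eta$ from $X^m(\beta)$. Write $y=\beta^Nx$ with $x\in[1/\beta,1]\subset(0,W)$. Then $x\in B_N(\eta)$. For large $N$, \eqref{eq:return} gives $u\in D^{N-n}$ with $T_ux\in K_0$, and $T_ux\in B_n(\eta)$ by \eqref{eq:heredity}.
\end{proof}

\subsection{Transversality}\label{sect:trans}

Here $m=1$ and $J\eqdef[3/2,\tau]$. Shmerkin and Solomyak \cite{SS06} proved, with a rigorous computer verification, that no power series $g(z)=1+\sum_{i\geq1}g_iz^i$ with $g_i\in\{-1,0,1\}$ has a double zero in $(0,0.668]$. By compactness, $|g|+|g'|$ is bounded below on $[1/\tau,2/3]$ by a positive constant independent of $g$.

A polynomial $c$ of degree $j$ with coefficients in $\{-1,0,1\}$ has the form $c(\beta)=\pm\beta^jg(1/\beta)$, and $c'(\beta)=jc(\beta)/\beta\mp\beta^{j-2}g'(1/\beta)$. Therefore there is $\kappa>0$ such that for every $R>0$ and all $j\geq j_0(R)$,
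\begin{equation}\label{eq:trans}
 \beta\in J,\quad|c(\beta)|\leq R
 \quad\Longrightarrow\quad
 |c'(\beta)|\geq\kappa\beta^j .
\end{equation}
Consequently, for $r\leq R$ and $\beta_1\in J$,
\begin{equation}\label{eq:sublevel}
 \begin{gathered}
 \{\beta\in[\beta_1,\tau]:|c(\beta)|\leq r\}\text{ is a union of at most $j$ intervals,}\\
 \text{each of length at most }2r\kappa^{-1}\beta_1^{-j}.
 \end{gathered}
\end{equation}

Let $\nu$ be the Bernoulli convolution, that is, the law of $\sum_{i\geq1}a_i\beta^{-i}$ with independent fair digits $a_i\in\{0,1\}$. We call $\beta\in(3/2,\tau)$ \emph{typical} if $\nu$ is equivalent to the Lebesgue measure on $I$ and
\begin{equation}\label{eq:sep}
 \min\bigl\{|c(\beta)| : 0\neq c\in\{-1,0,1\}^n\bigr\}\geq(\beta/3)^ne^{-o(n)} .
\end{equation}

\begin{lemma}\label{lem:typical}
Almost every $\beta\in J$ is typical.
\end{lemma}

\begin{proof}
The measure $\nu$ is absolutely continuous for almost every $\beta\in(1,2)$ by \cite{Sol95}, and it is then equivalent to the Lebesgue measure on $I$ by \cite{MS98}. Apply \eqref{eq:sublevel} with $r=j^{-3}(\beta_1/3)^j$ to the $2\cdot3^j$ polynomials of degree $j$. By the Borel--Cantelli lemma, for almost every $\beta\in[\beta_1,\tau]$ only finitely many $c$ satisfy $|c(\beta)|\leq r$. This holds for all rational $\beta_1$ at once. If $\beta$ is also transcendental, we get \eqref{eq:sep} by letting $\beta_1\uparrow\beta$.
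\end{proof}

\section{Bases above the threshold}\label{sect:above}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 1st statement]
We use the periodic points from \cite{Bak14}. If $m=2k$, put $x=x^*\eqdef k/(\beta-1)$; this point is fixed by $T_k$. If $m=2k+1$, put
\[
 x\eqdef\frac{k\beta+k+1}{\beta^2-1},\qquad x^*\eqdef\frac{(k+1)\beta+k}{\beta^2-1};
\]
then $T_kx=x^*$ and $T_{k+1}x^*=x$. In both cases $0<x\leq x^*=W-x$, and the hypothesis $\beta\geq G(m)$ says that $x^*\leq1$. So $x,x^*\in[W-1,1]$, and any other choice of a digit leads out of $(0,W)$ for good. Hence $T_wx\notin(0,x)$ for all words $w$ over $D$.

Every point of $X^m(\beta)$ below $\beta^nx\leq\beta^n$ equals $w(\beta)$ for some $w\in D^n$. Thus $X^m(\beta)$ misses the interval $(\beta^nx-x,\beta^nx)$ for every $n$, and $L_m(\beta)\geq x$.
\end{proof}

\section{Dense orbits. Proof of Theorem~\ref{thm:univ}}\label{sect:dense}

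The \emph{scale} of a real number $d\neq0$ is the integer $j$ with $\beta^{-j-1}<|d|\leq\beta^{-j}$. The first lemma says that most points of a large finite set see the other points at many different scales.

\begin{lemma}\label{lem:kraft}
Let $C>2\beta$ be an integer and let $S\subset\R$ be finite. For $y\in S$, let $s_S(y)$ be the number of distinct scales of the differences $y'-y$ with $y'\in S\setminus\{y\}$. Then $\sum_{y\in S}C^{-s_S(y)}\leq1$.
\end{lemma}

\begin{proof}
We use induction on $\#S$; the case $\#S\leq1$ is trivial. Let $d>0$ be the diameter of $S$, and split $S$ into $C$ parts of diameter at most $d/C<d/(2\beta)$. Each $y\in S$ is at distance at least $d/2$ from some point of $S$, and the scale of that distance does not occur inside the part $S'$ containing $y$. So $s_S(y)\geq s_{S'}(y)+1$, and each part contributes at most $1/C$ to the sum.
\end{proof}

For a set $\calA$ of words, $\calA^*$ denotes the set of their finite concatenations.

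\begin{proposition}\label{prop:dense}
Let $\calA$ be a finite set of non-empty integer words such that distinct words of $\calA^*$ of equal length have distinct values at $\beta$. Let $V\subset\R$ be bounded. Suppose that for each $x\in V$ there are $u,v\in\calA$, neither a prefix of the other, with $T_ux,T_vx\in V$. Then $\{T_wx:w\in\calA^*\}$ is dense in $\R$ for every $x\in V$.
\end{proposition}

\begin{proof}
Let $l$ be the maximal length of a word in $\calA$. Fix a pair $u,v$ for each point of $V$. Starting from $x$, apply at each step one of the two words of the current point, chosen by a fair coin. This produces a random infinite word. Its \emph{$n$-blocks} are the factors formed by the steps $1,\dots,n$, by the steps $n+1,\dots,2n$, and so on.

\emph{Step 1: one block.} Given the past, an $n$-block is uniformly distributed on a set of $2^n$ distinct words. The \emph{substitutes} of the block $u$ are the other words $v$ of this set which have the same length as $u$. The numbers $u(\beta)-v(\beta)$ are non-zero and bounded by the diameter of $V$. Their scales are thus bounded below by a constant. Since $\calA$ is finite, they are bounded above by some $M(n)>0$.

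Fix $\alpha>0$ with $C^{3\alpha}<2$. We apply Lemma~\ref{lem:kraft} to the values of the words of each possible length. It shows that at most $l\,n\,C^{3\alpha n}$ of the $2^n$ words have fewer than $3\alpha n$ distinct scales $u(\beta)-v(\beta)$. Hence, for large $n$, with probability at least $1/2$ the block has at least $\alpha n$ distinct scales $j>\alpha n$. For each scale $j>\alpha n$ we say that the block \emph{serves} the integer $e+j$, where $e$ is the position of its last letter.

\emph{Step 2: many blocks serving one integer.} Let $r,s\geq1$. Choose large integers $n_1<\dots<n_r$ with
\[
 \alpha n_1\geq s+l,\qquad \alpha n_{i+1}\geq M(n_i)+l\,n_i .
\]
An $n_i$-block that serves $g$ occupies positions in $(g-M(n_i)-l\,n_i,\,g-\alpha n_i)$. These ranges are disjoint for different $i$. So all blocks of the sizes $n_1,\dots,n_r$ which serve the same $g$ are pairwise disjoint.

Let $t\geq\max_iM(n_i)$ be a common multiple of the $n_i$. Consider the pairs formed by a block within the first $t$ steps and an integer that it serves. Their expected number is at least $\sum_i(t/n_i)(\alpha n_i/2)=\alpha rt/2$. All the integers served lie in $[1,(l+1)t]$. So for some outcome of the coin, some $g$ is served by at least $\alpha r/(2l+2)$ blocks.

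\emph{Step 3: an interval in the closure.} Let $w$ be a prefix of this outcome which consists of whole steps and has length $N\in(g-s-l,g-s]$. It contains all the blocks just found, and $T_wx\in V$. Replacing one of these blocks by the appropriate substitute changes $T_wx$ by a number of scale $g-N$, hence of modulus in $(\beta^{-s-l},\beta^{-s}]$. The replacements can be combined freely, their effects add up, and the resulting words lie in $\calA^*$. At least half of the changes have the same sign. If $r$ is large in terms of $s$, their partial sums show that the orbit of $x$ is $\beta^{-s}$-dense in an interval of length $1$ with an endpoint in $V$. We let $s\to\infty$ and conclude that the closure $\Omega$ of the orbit contains an interval of length $1$ with an endpoint $z\in\overline V$. Say that it is $[z,z+1]$; the other case is symmetric.

\emph{Step 4: the whole line.} We have $T_w\Omega\subseteq\Omega$ for $w\in\calA^*$. As $\calA$ is finite, $\overline V$ satisfies the same hypothesis as $V$. So there are arbitrarily long words $u\neq v$ in $\calA^*$, of equal length, with $T_uz<T_vz$ both in $\overline V$. When they are long enough, $T_vz$ is an interior point of $T_u[z,z+1]\subseteq\Omega$. The further images of this point in $\overline V$ are centers of arbitrarily long intervals contained in $\Omega$. Hence $\Omega=\R$.
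\end{proof}

\begin{corollary}\label{cor:dense}
If $\beta<G(m)$ is $m$-free, then $\{T_wx:w\in D^*\}$ is dense in $\R$ for every $x\in(0,W)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:branch}, the proposition applies to $V=K_0$ and $\calA=D^k$ with $k$ large. Every $x\in(0,W)$ reaches $K_0$ by \eqref{eq:return}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
For each word $u$, the set $T_u^{-1}(0,W)$ is open and non-empty. So for each $x\in(0,W)$ there is $v\in D^*$ with $T_{vu}x\in(0,W)$. We repeat this with $u$ running through all words over $D$. The infinite word obtained is a universal expansion of $x$.
\end{proof}

\section{Light words. Proof of Theorem~\ref{thm:32}}\label{sect:light}

Corollary~\ref{cor:dense} gives no control of the length of the word that leads to a given target, whereas Lemma~\ref{lem:reduce} requires one length for all starting points. The following notion bridges the two. We call a set $\calC$ of words over $\{-m,\dots,m\}$ \emph{light} if there are $j_0$ and $\theta<W-1$ such that
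\[
 \sum_{i>j}|c_i|\beta^{j-i}\leq\theta\quad\text{for all $c\in\calC$ and all $j\geq j_0$}.
\]

\begin{proposition}\label{prop:light}
Let $\beta<G(m)$ be $m$-free. If the words of a light set take arbitrarily small non-zero values at $\beta$, then $L_m(\beta)=0$.
\end{proposition}

\begin{proof}
After a change of signs we have a light sequence of words $c^{(1)},c^{(2)},\dotsc$ with $0<c^{(q)}(\beta)\to0$. Their lengths $n_q$ tend to infinity. Let $V\supseteq K_0$ be the closed interval of length $1+\theta$ centered at $W/2$.

Consider one word $c$ of the sequence, of length $n\geq j_0$. The set $D_i\eqdef D\cap(D-c_i)$ consists of $m+1-|c_i|$ consecutive integers. Put $V_n\eqdef V$ and $V_{j-1}\eqdef(V_j+D_j)/\beta$. By downward induction, for $j_0\leq j\leq n$ the set $V_j$ is an interval of length
\[
 W-(W-1-\theta)\beta^{j-n}-\sum_{i>j}|c_i|\beta^{j-i}\geq1 .
\]
So $V_0\subset I$ contains an interval of length $\beta^{-j_0}$. Passing to a subsequence, we may assume that these intervals contain a common open interval $U$. This means that
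\begin{equation}\label{eq:fit}
 \begin{gathered}
 \text{for all $x\in U$ and all $q$, some $a\in D^{n_q}$ satisfies}\\
 a+c^{(q)}\in D^{n_q}\quad\text{and}\quad T_ax\in V .
 \end{gathered}
\end{equation}
By Corollary~\ref{cor:dense} and compactness, there is $s$ such that every point of $V$ is sent into $U$ by a word of length at most $s$. It is essential that $s$ does not depend on $q$.

Fix $\eta>0$ and an integer $r>W\beta^{s+1}/\eta$. Define $M_q\in\Z$ by $\eta/\beta\leq\beta^{M_q}c^{(q)}(\beta)<\eta$. Since $M_q\to\infty$, a further subsequence satisfies $M_1\geq s$ and $M_{q+1}-s\geq M_q+n_q$. Put $N\eqdef M_r+n_r$ and let $x\in K_0$. We write a word $w\in D^N$ from left to right. For $q=r,r-1,\dots,1$, we keep the current point in $V$ until exactly $M_q+n_q$ letters remain to be written, then move it into $U$ by at most $s$ letters, and then write the word $a$ from \eqref{eq:fit}. After this, between $M_q-s$ and $M_q$ letters remain. We finish the word inside $V$, so that $0\leq T_wx\leq W$.

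Adding $c^{(q)}$ to the $q$th of these factors gives another word in $D^N$, and it lowers $T_wx$ by an amount in $[\eta\beta^{-s-1},\eta)$. The $r$ amounts sum to more than $W$. If we make the changes one at a time, we therefore meet a word $w'$ with $|T_{w'}x|<\eta$. Thus $B_N(\eta)\cap K_0=\emptyset$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

The device of adding up many small, disjointly supported changes goes back to \cite{Dro73} and \cite{EJK98}.

\begin{proof}[Proof of Theorem~\ref{thm:32}]
The $2^n$ words in $\{0,1\}^n$ have distinct values in $[0,W\beta^n]$. So there is a word $p$ over $\{-1,0,1\}$ with $0<|p(\beta)|\leq2/5$. A \emph{move} is a word $0^{j-1}(\pm1)$ with $j\geq3$; appending it turns the value $d$ into $\beta^jd\pm1$. Let $\calC$ consist of $p$ followed by any sequence of moves. This set is light with $\theta=\beta^2/(\beta^3-1)$, because the inequality $\theta<W-1$ is equivalent to $\beta^3<\beta+2$.

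Let $V$ be the set of values of $\calC$ which lie in $[-2/5,2/5]$. It does not contain $0$. By Proposition~\ref{prop:light}, it is enough to refute the assumption that $V$ is bounded away from $0$.

For $d\in V$, consider the integers $j$ with $\beta^j|d|\in[3/5,7/5]$. Each such $j\geq3$ gives a move from $d$ into $V$. There are at least two consecutive such integers, since $\beta^2<7/3$. The largest one is at least $3$, since $\beta^3|d|\leq27/20$. If it is at least $4$, we have two moves into $V$, and neither is a prefix of the other. If it equals $3$, then $\beta^3|d|>14/15$, and the move leads to a value $d'\in V$ with
\[
 |d'|\leq\max\bigl\{\tfrac1{15},\,\tfrac{27}{8}|d|-1\bigr\}.
\]
After one move of this kind the modulus is at most $7/20$, and after two it is at most $29/160$. Then the largest $j$ is at least $4$.

So every $d\in V$ is sent into $V$ by two words, neither a prefix of the other, each made of at most three moves. Under our assumption their lengths are bounded, so they form a finite set $\calA$. As $\beta$ is $2$-free, Proposition~\ref{prop:dense} applies. It shows that the values of $\calC$ are dense in $\R$, a contradiction.
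\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 2nd statement, for $m\geq2$]
Put $k\eqdef\lfloor m/2\rfloor$. Let $\calC$ consist of the non-zero words over $\{-m,\dots,m\}$ with $|c_i|\leq k$ for $i\geq3$. For $\beta<G(m)\leq m-k+1$ it is light, with $\theta=k/(\beta-1)$. We may assume that $\beta$ is transcendental. If $\beta<k+1$, the pigeonhole principle applied to $\{0,\dots,k\}^n$ shows that $\calC$ has arbitrarily small values, and Proposition~\ref{prop:light} applies.

The remaining case is $m=2k+1$ and $\beta\in(k+1,k+2)$. It suffices to show that for $0<\eps<1/6$ the set
\[
 E_\eps\eqdef\{\beta\in(k+1,k+2):|c(\beta)|\geq\eps\text{ for all }c\in\calC\}
\]
is null. Given $\beta\in E_\eps$, put $P_0\eqdef1$ and $P_{n+1}(z)\eqdef zP_n(z)-b_n$, where $b_n$ is an integer nearest to $\beta P_n(\beta)$. We have $b_0\leq k+2\leq m$. For $n\geq1$ we have $|P_n(\beta)|\leq1/2$ and $|b_n|\leq(\beta+1)/2<k+1$. So $P_n\in\calC$. Since $\beta>2$,
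\[
 \beta^{1-n}P_n'(\beta)=1+\sum_{i=1}^{n-1}P_i(\beta)\beta^{-i}\in\bigl[\tfrac12,\tfrac32\bigr].
\]
On $J_n\eqdef[\beta-2\beta^{1-n},\beta+2\beta^{1-n}]$ we have $P_n''=O(n^2\beta^n)$. So $\beta^{1-n}P_n'\in[1/3,2]$ on $J_n$ when $n$ is large. It follows that $P_n(J_n)\supseteq[-1/6,1/6]$, and that $|P_n|<\eps$ on a part of $J_n$ of measure at least $\eps|J_n|/4$. Thus no point of $E_\eps$ is a Lebesgue density point of $E_\eps$.
\end{proof}

\section{Pairs of close expansions}\label{sect:pairs}

From now on $m=1$. In this section $\beta\in(3/2,\tau)$ is fixed and typical. We put
\[
 h\eqdef\log(2/\beta),\qquad\rho\eqdef0.187,\qquad K\eqdef[0.2,1.6],
\]
and $H(p)\eqdef-p\log p-(1-p)\log(1-p)$. Since $\tau<W<2$, the interval $K$ lies in $(0,W)$ and contains the $0.1$-neighborhood of $K_0$. The number $\rho$ is chosen so that
\begin{equation}\label{eq:rho}
 H(\rho)>0.4818>0.4813>\log\tau .
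\end{equation}
Our goal is to show that \emph{every} $x\in K_0$ has about $e^{hn}$ pairs of expansions of length $n$ which differ in about $\rho n$ places.

\subsection{A uniform upper bound}

We need the following special case of Shmerkin's theorem \cite[Theorem~1.11 and Lemma~1.7]{Shm19}.

\begin{theorem}[Shmerkin]\label{thm:shm}
Let $S$ be a uniquely ergodic homeomorphism of a compact metric space $Y$, and let $0<\lambda<1$. Let $\Delta$ be a locally constant map from $Y$ to finitely supported probability measures on $\R$, all of whose atoms have mass at most $\lambda$. Suppose that for some $R$, all $y$ and all large $t$, the sums $\sum_{i<t}\lambda^iz_i$ arising from distinct choices of atoms $z_i$ of $\Delta(S^iy)$ are $\lambda^{Rt}$-separated. Let $\mu_y$ be the law of $\sum_{i\geq0}\lambda^iZ_i$, where the $Z_i$ are independent with laws $\Delta(S^iy)$. Then for each $y$ we have $\sup_x\mu_y([x,x+r])\leq r^{1-o(1)}$ as $r\to0$.
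\end{theorem}

Indeed, the bound on the masses makes every $L^q$ dimension in Shmerkin's formula equal to $1$. We first remove the dynamics from this statement. For $p:D^k\to[0,\infty)$ put
\[
 \|p\|\eqdef\max\Bigl\{\max_wp(w),\ \beta^{-k}\sum_wp(w)\Bigr\}.
\]

\begin{lemma}\label{lem:frostman}
Let $k\geq1$ and let $\calP$ be a finite set of functions $D^k\to[0,\infty)$. Then, uniformly in $x\in\R$ and $p_1,\dots,p_t\in\calP$,
\[
 \sum_{\substack{w_1,\dots,w_t\in D^k\\ T_{w_1\dotsm w_t}x\in I}}\ \prod_{i=1}^tp_i(w_i)
 \leq e^{o(t)}\prod_{i=1}^t\|p_i\| .
\]
\end{lemma}

\begin{proof}
We normalize each non-zero $p$ so that $\|p\|=1$. Since $2^k>\beta^k$, we can then increase it so that $p\leq1$ and $\sum p=\beta^k$. Replacing $p$ by $(1-\eps)p+\eps(\beta/2)^k$ preserves these properties and costs a factor $(1-\eps)^{-t}$ at most. So we may also assume that $p\geq1/C$ for all $p\in\calP$ and some $C$.

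For $\omega=(p_i)\in\calP^\Z$, let $\Sigma_t(\omega)$ be the supremum over $x$ of the left-hand side. As $T_{uv}x\in I$ implies $T_ux\in I$, the continuous functions $\log\Sigma_t$ form a subadditive sequence over the shift. By Schreiber's theorem \cite{Sch98},
\[
 \lim_{t\to\infty}\frac1t\max_\omega\log\Sigma_t(\omega)
 =\sup_{\PP}\ \lim_{t\to\infty}\frac1t\int\log\Sigma_t\,d\PP ,
\]
where $\PP$ runs through the ergodic measures. It is enough to show that the inner limit is at most $0$ for each $\PP$.

By the Jewett--Krieger theorem \cite{Kri72}, the shift with the measure $\PP$ is isomorphic to a uniquely ergodic homeomorphism $S$ of a space $Y$ which is finite or a Cantor set. The first coordinate becomes a measurable map $y\mapsto p_y\in\calP$. Choose a locally constant map $y\mapsto p'_y\in\calP$ that agrees with it outside a set of measure $\eps$. Put $\lambda\eqdef\beta^{-k}$ and
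\[
 \Delta(y)\eqdef\lambda\sum_{w\in D^k}p'_y(w)\,\delta_{w(\beta)} .
\]
Theorem~\ref{thm:shm} applies, thanks to \eqref{eq:sep}. The words with $T_{w_1\dotsm w_t}x\in I$ give a part of $\mu_y$ that is supported in an interval of length $O(\lambda^t)$. So $\lambda^t\Sigma_t\leq\lambda^{t-o(t)}$ for the sequence $p'_y,p'_{Sy},\dotsc$. For almost every $y$, this sequence differs from $p_y,p_{Sy},\dotsc$ in at most $\eps t+o(t)$ of the first $t$ terms, and each such term costs a factor $C$ at most. By Kingman's theorem the inner limit is at most $\eps\log C$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Steering}

The upper bound has a consequence of the opposite kind: a branching walk cannot be confined to a small set, wherever it starts. Jordan and Rapaport \cite{JR21} used Shmerkin's bound in a related way, to compute dimensions of projected ergodic measures.

Given $k$, cut $K$ into $\lceil14\beta^k\rceil\leq15\beta^k$ intervals of equal length, called \emph{cells}. For a cell $Q$ put
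\[
 E(Q)\eqdef\{w\in D^k:T_wQ\subseteq K\}.
\]
This set contains every $w\in D^k$ that sends some point of $Q$ into $K_0$.

A \emph{rule} $R$ assigns to each cell a non-empty set $R(Q)\subseteq E(Q)$, and it declares some cells \emph{marked}. It is a \emph{$\Lambda$-rule} if the proportion of marked cells is at most $1/\Lambda$, and $\#R(Q)\geq\Lambda$ for each marked $Q$. Rules $R_1,\dots,R_t$ and a point $y_0\in K$ define a random walk in $K$. If $y_{i-1}$ lies in the cell $Q$, we choose $w_i$ uniformly in $R_i(Q)$ and put $y_i\eqdef T_{w_i}y_{i-1}$. The $i$th step is marked if $R_i$ marks $Q$.

\begin{lemma}\label{lem:steer}
Let $\eps>0$, $\Lambda\eqdef60^{1/\eps}$ and $k\geq1$. The following holds for all large $t$. For every $y_0\in K$ and all $\Lambda$-rules $R_1,\dots,R_t$, the walk has at most $\eps t$ marked steps with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\theta_i(Q)$ be $\Lambda$ if $R_i$ marks $Q$, and $1$ otherwise. Put
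\[
 p_i(w)\eqdef\max\bigl\{\theta_i(Q)/\#R_i(Q) : Q\text{ a cell with }w\in R_i(Q)\bigr\},
\]
with $\max\emptyset=0$. Then $p_i\leq1$ and $\sum_wp_i(w)\leq\sum_Q\theta_i(Q)\leq30\beta^k$, so $\|p_i\|\leq30$. There are only finitely many rules. If $M$ is the number of marked steps, Lemma~\ref{lem:frostman} therefore gives
\[
 \mathbb E\,\Lambda^M\leq\sum_{T_{w_1\dotsm w_t}y_0\in I}\ \prod_{i=1}^tp_i(w_i)\leq30^te^{o(t)} .
\]
By Markov's inequality, $M>\eps t$ has probability at most $2^{-t}e^{o(t)}$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $V\subset(0,W)$ be compact. Uniformly in $x\in V$, at least $e^{hn-o(n)}$ words $w\in D^n$ satisfy $T_wx\in K_0$. In particular, $\#E(Q)\geq e^{hk-o(k)}$ for all cells.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ and let $\Lambda$ be as above. The density $f$ of $\nu$ is positive almost everywhere on $I$, and $f(x)=e^{-hj}\sum_{w\in D^j}f(T_wx)$ for almost every $x$. Put $A_M\eqdef\{y\in[1/M,W-1/M]:f(y)\leq M\}$. The terms with $T_wx\notin A_M$ contribute to $f$ a function with integral $1-\nu(A_M)$. So for $\theta>0$ the other terms contribute at least $\theta$, except on a subset of $I$ of measure at most
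\[
 |\{x\in I:f(x)<2\theta\}|+(1-\nu(A_M))/\theta .
\]
We choose $\theta$ and then $M$ so that this is less than $|K|/\Lambda$. The choice does not depend on $j$. Outside the exceptional set, at least $\theta e^{hj}/M$ words of length $j$ lead into $A_M$, and \eqref{eq:return} takes them to $K_0$ with a bounded number of letters. So there is $\delta>0$ such that, for all large $k$, the cells with $\#E(Q)<\delta e^{hk}$ have proportion at most $1/\Lambda$.

Mark these cells and put $R(Q)\eqdef E(Q)$ for all $Q$. By Lemma~\ref{lem:branch}, this is a $\Lambda$-rule when $k$ is large. An outcome of the walk with at most $\eps t$ marked steps has probability at most $(\delta e^{hk})^{-(1-\eps)t}$. By Lemma~\ref{lem:steer}, each point of $K$ is thus sent into $K$ by at least $\frac12(\delta e^{hk})^{(1-\eps)t}$ words of length $kt$, for all large $t$. We add a prefix and a suffix of bounded length by \eqref{eq:return}. Since $k$ can be arbitrarily large and $\eps$ arbitrarily small, the lemma follows.
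\end{proof}

\subsection{Partners}

Given $\eps>0$, we say that $u,v\in D^k$ \emph{match} if their Hamming distance lies in $[(\rho-\eps)k,(\rho+\eps)k]$. A word \emph{fits} a cell $Q$ if it matches some word of $E(Q)$. By \eqref{eq:rho} we can fix a multiple $l$ of $1000$ with $\binom{l}{\rho l}\geq\beta^l$.

\begin{lemma}\label{lem:cover}
Let $\eps>0$. If $k$ is a large multiple of $l$, then for each cell $Q$ at most $e^{-\eps^2k/2}\,2^k$ words of $D^k$ fail to fit $Q$.
\end{lemma}

\begin{proof}
Cut the words of $D^k$ into factors of length $l$. Write $u\sim v$ if $u$ and $v$ differ in exactly $\rho l$ places in each factor. Each word is related to $N\eqdef\binom{l}{\rho l}^{k/l}$ words. We apply Lemma~\ref{lem:frostman} to the indicators of the Hamming spheres of radius $\rho l$ in $D^l$, whose norm is $\beta^{-l}\binom l{\rho l}$. It shows that a word is related to at most $N\beta^{-k}e^{o(k)}$ words of $E(Q)$. Let $S$ be the set of words related to some word of $E(Q)$. By double counting and Lemma~\ref{lem:many},
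\[
 \#S\geq\#E(Q)\,\beta^ke^{-o(k)}\geq2^ke^{-o(k)} .
\]
The set $S'$ of words that do not fit $Q$ is at Hamming distance at least $\eps k$ from $S$. The bounded differences inequality \cite{McD89}, applied to both tails of the distance from $S$, gives $\#S\cdot\#S'\leq4^ke^{-\eps^2k}$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:pairs}
For each $\eps>0$ there is $k$ with the following property. Let $n=kt$ be large, and cut the words of $D^n$ into $t$ blocks of length $k$. Then for every $x\in K_0$ there are at least $e^{hn-o(n)}$ pairs $(a,b)\in D^n\times D^n$ such that:
\begin{enumerate}\romanenumi
\item $T_ax\in K$ and $T_bx\in K$;
\item the first blocks of $a$ and $b$ are different;
\item the $i$th blocks of $a$ and $b$ match for all but at most $3\eps t$ indices $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda\eqdef60^{1/\eps}$. Call $u\in D^k$ \emph{poor} if the proportion of cells that it does not fit exceeds $1/\Lambda$. By Lemma~\ref{lem:cover}, there are at most $\Lambda e^{-\eps^2k/2}2^k$ poor words. Let $p$ be $4^{1/\eps}$ on the poor words and $1$ on the others. We fix a multiple $k$ of $l$ so large that $\|p\|\leq2e^{hk}$, and that $\#E(Q)\geq\max\{\Lambda,2\}$ for all cells.

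By Lemma~\ref{lem:frostman}, at most $4^{-t}2^te^{hn+o(n)}$ words $a\in D^n$ with $T_ax\in I$ have more than $\eps t$ poor blocks. Comparing with Lemma~\ref{lem:many}, we find $e^{hn-o(n)}$ words $a$ with $T_ax\in K_0$ and with at most $\eps t$ poor blocks. It remains to give a partner $b$ to each of them.

Let $a_1,\dots,a_t$ be the blocks of $a$. If $a_i$ is poor, let $R_i(Q)\eqdef E(Q)$ for all $Q$, with no marked cells. Otherwise, $R_i$ marks the cells that $a_i$ does not fit and has $R_i(Q)\eqdef E(Q)$ on them; on the other cells, $R_i(Q)$ consists of the words of $E(Q)$ that match $a_i$. These are $\Lambda$-rules. Choose $b_1\neq a_1$ in $D^k$ with $T_{b_1}x\in K$. Lemma~\ref{lem:steer}, applied to this point and to $R_2,\dots,R_t$, gives an outcome $b_2,\dots,b_t$ with at most $\eps t$ marked steps. The blocks of $b\eqdef b_1\dotsm b_t$ match those of $a$ with at most $1+2\eps t$ exceptions.
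\end{proof}

\section{Averaging over the base. Proof of Theorem~\ref{thm:main}}\label{sect:final}

We now let $\beta$ vary in $J=[3/2,\tau]$. Put $K'\eqdef[0.1,1.61]\subset(0,\tau)$ and
\[
 F_n(\beta,\eta)\eqdef\{y\in\beta^nK:|y-w(\beta)|\geq\eta\text{ for all }w\in D^n\}.
\]
Define $F'_n(\beta,\eta)$ in the same way, with $K'$ in place of $K$. These sets grow as $\eta$ decreases, so in the next two lemmas it is enough to treat one $\eta$ at a time. The first lemma is a second moment estimate in the manner of Peres and Schlag \cite{PS00}.

\begin{lemma}\label{lem:holes}
For almost every $\beta\in J$ and every $\eta>0$,
\[
 |F'_n(\beta,\eta)|\leq(\beta^2/2)^ne^{o(n)} .
\]
\end{lemma}

\begin{proof}
Put $\psi\eqdef\frac12\mathbf1_{[0,2]}-\frac1{2\eta}\mathbf1_{(-\eta,\eta)}$ and $g_n(y)\eqdef\sum_{w\in D^n}\psi(y-w(\beta))$. Then
\[
 \int g_n^2\,dy=\sum_{u,v\in D^n}\Psi\bigl(u(\beta)-v(\beta)\bigr),
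 \quad\text{where}\quad
 \Psi(d)\eqdef\int\psi(y)\psi(y+d)\,dy .
\]
The function $\Psi$ is continuous, is supported in some $[-R,R]$, and has integral $0$. So it has a primitive $\Psi_1$ supported in $[-R,R]$.

Let $\zeta(\beta)\eqdef(\beta-3/2)(\tau-\beta)$, and let $c=u-v$ have degree $j\geq j_0(R)$. We integrate by parts on each component of $\{\beta\in J:|c(\beta)|\leq R\}$. The boundary terms vanish, and by \eqref{eq:trans} we have $(\zeta/c')'=O(j^2\beta^{-j})$ on this set. With \eqref{eq:sublevel} we get
\[
 \int_J\Psi(c)\,\zeta\,d\beta=-\int_{|c|\leq R}\Psi_1(c)\,(\zeta/c')'\,d\beta=O\bigl(j^3(4/9)^j\bigr).
\]
There are $2^{n+j}$ pairs $(u,v)$ whose difference has degree $j$, and $2^n$ pairs with $u=v$. As $\sum_jj^3(8/9)^j$ converges, $\int_J\int g_n^2\,dy\,\zeta\,d\beta=O(2^n)$. By the Borel--Cantelli lemma, almost every $\beta$ satisfies $\int g_n^2\,dy\leq n^22^n$ for all large $n$.

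Let $\beta$ also be typical. On $F'_n(\beta,\eta)$ the negative term of $\psi$ does not contribute to $g_n$. So $g_n\geq(2/\beta)^ne^{-o(n)}$ there, by Lemma~\ref{lem:many} with $V=K'$. Chebyshev's inequality finishes the proof.
\end{proof}

Let $\calC_n$ be the set of words in $\{-1,0,1\}^n$ of degree at least $n-\sqrt n$ with at most $0.188\,n$ non-zero letters. Since $H(0.188)+0.188\log2<0.4834+0.1304$, we have $\#\calC_n\leq e^{0.614n}$. Put
\[
 Z_n(\beta,\eta)\eqdef\sum_{c\in\calC_n}\bigl|F_n(\beta,\eta)\cap\bigl(F_n(\beta,\eta)+\beta^nc(\beta)\bigr)\bigr| .
\]
When $\beta$ varies, the shift $\beta^nc(\beta)$ moves at speed about $\beta^{2n}$, while the set $F_n$ moves only at speed about $\beta^n$. So the shift behaves like a random translation of a fixed set. The next lemma makes this precise.

\begin{lemma}\label{lem:Z}
For almost every $\beta\in J$ and every $\eta>0$,
\[
 Z_n(\beta,\eta)\leq e^{(0.614-2h)n+o(n)} .
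\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $[\beta_1,\beta_2]\subseteq J$ with $\beta_1<\beta_2\leq e^\eps\beta_1$. For large $n$, cut this interval into \emph{pieces} of length between $\frac12n^{-2}\beta_2^{-n}$ and $n^{-2}\beta_2^{-n}$. If $\beta$ and $\beta'$ lie in the same piece, then $|w(\beta)-w(\beta')|=O(1/n)$ for all $w\in D^n$, and $\beta^nK\subseteq(\beta')^nK'$. So for large $n$,
\begin{equation}\label{eq:frozen}
 F_n(\beta,\eta)\subseteq F'_n(\beta',\eta/2).
\end{equation}
Call a piece \emph{good} if it contains a point $\beta'$ with $|F'_n(\beta',\eta/2)|\leq(\beta_1^2/2)^ne^{3\eps n}$. Let $\Omega_n$ be the union of the good pieces. By Lemma~\ref{lem:holes}, almost every $\beta\in[\beta_1,\beta_2]$ lies in $\Omega_n$ for all large $n$.

Fix $c\in\calC_n$. Its term in $Z_n$ vanishes unless $|c(\beta)|\leq2$. By \eqref{eq:sublevel}, the pieces cut the set where this holds into at most $e^{\eps n+o(n)}$ intervals. Let $P$ be one of these intervals that lies in a good piece, and let $F'\eqdef F'_n(\beta',\eta/2)$ be the corresponding set. By \eqref{eq:trans}, the function $\beta^nc(\beta)$ is monotone on $P$, and its derivative has modulus at least $\beta_1^{2n}e^{-o(n)}$. Using \eqref{eq:frozen} and a change of variable, we bound the integral of the term over $P$ by
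\[
 \beta_1^{-2n}e^{o(n)}\int_\R|F'\cap(F'+d)|\,dd
 =\beta_1^{-2n}e^{o(n)}|F'|^2
 \leq(\beta_1/2)^{2n}e^{6\eps n+o(n)} .
\]
Summing over $P$ and $c$, we obtain
\[
 \int_{\Omega_n}Z_n\,d\beta\leq e^{0.614n}(\beta_1/2)^{2n}e^{7\eps n+o(n)} .
\]
We have $\beta_1/2\leq\beta/2=e^{-h}$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\beta\in[\beta_1,\beta_2]$ thus satisfies $Z_n\leq e^{(0.614-2h+8\eps)n}$ for all large $n$. Finitely many such intervals cover $J$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 2nd statement, for $m=1$]
Theorem~\ref{thm:32} covers almost all $\beta\leq3/2$. Let $\beta\in(3/2,\tau)$ be typical and satisfy the conclusion of Lemma~\ref{lem:Z}. In view of Lemma~\ref{lem:reduce}, suppose for a contradiction that for some $\eta>0$ and every $n$ there is a point $x\in B_{2n}(2\eta)\cap K_0$. Put
\[
 \gamma\eqdef\frac{\log\beta}{\log(3/\beta)}\in(0.58,1),
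 \qquad
 \sigma\eqdef h-\rho\log2>0 .
\]
Let $0<\eps<1/4000$, take $k$ from Proposition~\ref{prop:pairs}, and let $n=kt$ be large. We estimate $Z_n(\beta,\eta)$ from below.

\emph{Step 1: each pair contributes an interval.} Let $(a,b)$ be one of the $e^{hn-o(n)}$ pairs given by Proposition~\ref{prop:pairs}, and put $c\eqdef b-a$. The degree of $c$ is at least $n-k$, and $c$ has at most $(\rho+4\eps)n$ non-zero letters. So $c\in\calC_n$. By \eqref{eq:heredity}, both $T_ax$ and $T_bx=T_ax-c(\beta)$ lie in $B_n(2\eta)\cap K$. The construction gives $T_ax\in K_0$. Hence one of the two intervals of length $\eta$ with endpoint $\beta^nT_ax$, call it $Y_{a,b}$, lies in $\beta^nK\cap(\beta^nK+\beta^nc(\beta))$. It follows that
\[
 Y_{a,b}\subseteq F_n(\beta,\eta)\cap\bigl(F_n(\beta,\eta)+\beta^nc(\beta)\bigr).
\]

\emph{Step 2: the intervals do not overlap too much.} Fix a word $c$ that arises in this way, and a point $y$. We count the pairs with $b-a=c$ and $y\in Y_{a,b}$. Such a pair is determined by $a$. Any two of these words $a,a'$ satisfy $|a(\beta)-a'(\beta)|\leq2\eta\beta^{-n}$. Put $t'\eqdef\lceil(1-\gamma+\eps)t\rceil$. If $a\neq a'$ agreed in their first $t'$ blocks, then \eqref{eq:sep} and the identity $(3/\beta)^\gamma=\beta$ would give
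\[
 |a(\beta)-a'(\beta)|\geq(\beta/3)^{(\gamma-\eps)n}e^{-o(n)}=\beta^{-n}(3/\beta)^{\eps n}e^{-o(n)}>2\eta\beta^{-n} .
\]
So $a$ is determined by its prefix of $t'$ blocks, and this prefix sends $x$ into $I$.

Let $c_i$ be the $i$th block of $c$, and let $p_i$ be the indicator of $\{u\in D^k:u+c_i\in D^k\}$. If $c_i$ has $d_i$ non-zero letters, then $\|p_i\|=\max\{1,e^{hk}2^{-d_i}\}$. This is at most $e^{(\sigma+\eps)k}$ for the matching blocks, and at most $e^k$ for the others, of which there are at most $3\eps t$. By Lemma~\ref{lem:frostman}, the number of possible prefixes is at most $e^{((1-\gamma)\sigma+5\eps)n+o(n)}$, uniformly in $c$ and $y$.

\emph{Step 3: comparison of the exponents.} The first two steps give
\[
 Z_n(\beta,\eta)\geq\eta\,e^{(h-(1-\gamma)\sigma-5\eps)n-o(n)} .
\]
We compare this with Lemma~\ref{lem:Z} and let $\eps\to0$. Since $h-\sigma=\rho\log2$, we get
\begin{equation}\label{eq:final}
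 \rho\log2+\gamma\sigma+2h\leq0.614 .
\end{equation}
Here $0.1296<\rho\log2<0.1297$ and $h>\log(2/\tau)>0.2119$. If $h\geq0.22$, the left-hand side of \eqref{eq:final} exceeds
\[
 0.1296+0.58\cdot0.09+0.44>0.62 .
\]
If $h<0.22$, then $\log\beta>0.473$ and so $\gamma>0.75$. The left-hand side then exceeds
\[
 0.1296+0.75\cdot0.0822+0.4238>0.615 .
\]
Both cases contradict \eqref{eq:final}. Hence $L_1(\beta)=0$.
\end{proof}

\section{Comments and open problems}\label{sect:concl}

\begin{enumerate}
\item
The exceptional set in Theorem~\ref{thm:main} is also meager. Indeed, for fixed $n$ and $\eta$, the condition $B_n(\eta)\cap K_0=\emptyset$ is open in $\beta$. So the hypothesis of Lemma~\ref{lem:reduce} defines a $G_\delta$ set, and we have shown that this set has full measure in $(1,G(m))$.

\item
For even $m=2k$ the picture is complete. We have $X^{2k}(\beta)=X^k(\beta)+X^k(\beta)$. If $\beta<k+1$ is not a Pisot number, then $\ell_k(\beta)=0$ by Feng's theorem, and the summation argument of \cite{EK98,AK13} gives $L_{2k}(\beta)=0$. With the first statement of Theorem~\ref{thm:main}, it follows that $L_{2k}(\beta)=0$ if and only if $\beta<k+1$ and $\beta$ is not a Pisot number.

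\item
We have not proved Komornik's conjecture for every base. Above $3/2$ the argument averages over $\beta$, and it does not single out any particular base. Below $3/2$ only algebraic numbers remain.
\end{enumerate}

The following questions seem to be the natural next steps.

\begin{enumerate}\Alphenumi
\item
Is $L_1(\beta)=0$ for every transcendental $\beta\in(3/2,\tau)$? Is $L_1(8/5)=0$?

\item
Let $\beta<\tau$, and suppose that some $x\in(0,W)$ has only finitely many images $T_wx$ in $I$. Must $\beta$ be a Pisot number? A negative answer would disprove Komornik's conjecture.

\item
How fast do the gaps $x_{k+1}-x_k$ tend to zero for almost every $\beta<\tau$?
\end{enumerate}

\end{document}
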